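\documentclass[10pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oo}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Grass}

\title{\textbf{Projectivity of the moduli spaces of\\ Cohen--Macaulay curves and of husks}}
\author{Claude}
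\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H{\o}nsen's space of Cohen--Macaulay curves and Koll\'ar's spaces of quotient
husks were constructed as proper algebraic spaces. We prove that they are
projective schemes over every Noetherian base. The same holds for stable pairs
whose cokernel has dimension at most $k$, for every $k$. We embed these spaces
in a product of two Grassmannians, without geometric invariant theory, and so
obtain an explicit very ample line bundle. For curves of degree $r$ the
embedding is built from the twists by $r-1$ and $r$, whatever the genus.
\end{abstract}

\noindent\textsl{Keywords:} {\small Cohen--Macaulay curves, husks, stable pairs, determinant line bundles}

\noindent\textsl{2020 MSC:} {\small 14D22; 14C05; 14H10.}

\tableofcontents

\section{Introduction}

In the Hilbert scheme, a limit of smooth curves in $\PP^n$ may have embedded
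points. H{\o}nsen \cite{Honsen} found a compactification in which the curve stays
Cohen--Macaulay and the embedding degenerates instead. Its points are the finite
morphisms $C\to\PP^n$, with $C$ a Cohen--Macaulay curve, that are closed
immersions away from finitely many points. He proved that these morphisms, with
fixed Hilbert polynomial, form a proper algebraic space. The case of twisted
cubics is worked out in \cite{HSS}.

Koll\'ar \cite{Kollar} generalized this to sheaves of any dimension. A
\emph{quotient husk} of a coherent sheaf $\G$ is a morphism $\G\to\F$ to a pure
sheaf that is surjective at the generic points of the support of $\F$. He showed
that quotient husks form a proper algebraic space over a general base. The stable
pairs of Pandharipande and Thomas \cite{PT} are the one-dimensional quotient husks
of the structure sheaf.

These spaces are substitutes for the Hilbert and Quot schemes, which are
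projective over any Noetherian base. The problem we address is whether the
substitutes are projective too. Over $\mathbb{C}$ it can be treated by geometric
invariant theory (GIT), as we recall in \S\ref{known}. Grothendieck's argument does
not apply, because $\F$ is not a quotient of $\G$. His polarization can even be
negative on a curve in the moduli space (Remark \ref{examples}).

We solve the problem over every Noetherian base, for a larger class of objects.
Given $k\geq0$, call $q:\G\to\F$ a \emph{$k$-husk} if $\F$ has no nonzero subsheaf
of dimension $\leq k$ and $\dim\coker q\leq k$. Quotient husks of dimension $d$
are the case $k=d-1$. The $\mathrm{PT}_0$ and $\mathrm{PT}_1$ pairs of \cite{BKP}
are the cases $k=0,1$, with $\G=\Oo$ and $\dim\F=2$. For a family of $k$-husks
on $p:\PP^n_T\to T$, put
\[
\lambda_j=\det p_*\F(j),\qquad
\theta_m=\bigotimes_{i=0}^{k+1}\lambda_{m-i}^{\otimes(-1)^i\binom{k+1}{i}}.
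\]

\begin{theo}[Theorem \ref{main}]
Let $S$ be a Noetherian scheme, $\G$ a coherent quotient of
$\Oo_{\PP^n_S}(-a)^{\oplus b}$, and $P$ a numerical polynomial of degree at least
$k+1$. The $k$-husks of $\G$ with Hilbert polynomial $P$ have a fine moduli
scheme, which is projective over $S$. There is an integer $m_0$, depending only
on $n,a,b,k,P$, such that
\[
\theta_m^{\otimes(P(m)+1)}\otimes\lambda_m^{-1}
\]
is very ample over $S$ for all $m\geq m_0$. If $k=0$, then $m_0$ does not depend
on the constant term of $P$.
\end{theo}

The exponent $P(m)+1$ cannot be lowered in general (Remark \ref{examples}). The
husks of $\Oo_X$ that are algebras form a closed subscheme (Theorem
\ref{algebra}), and in dimension one this gives the following.

\begin{theo}[Corollary \ref{curves}]
H{\o}nsen's functor of Cohen--Macaulay curves in $\PP^n$ with Hilbert polynomial
$P(t)=rt+\chi$ is represented by a projective scheme over $\ZZ$. For every
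$m\geq r$, the line bundle
$\lambda_m^{\otimes P(m)}\otimes\lambda_{m-1}^{\otimes(-P(m)-1)}$ is very ample on
it.
\end{theo}

\subsection{The strategy and known results}

\subsubsection{The strategy}
A $k$-husk restricts to an ordinary quotient of $\G$ on a general linear subspace
$\Lambda$ of codimension $k+1$. We use this in four steps.
\begin{enumerate}
\item The regularity of $\F|_\Lambda$ is bounded, and this bounds the regularity
of $\F$ independently of the base field.
\item The subspaces $\Lambda$ that are not cut out by an $\F$-regular sequence have
codimension at least two. Hence the determinant of a tuple of sections of $\F(m)$,
computed in $H^0(\F(m)|_\Lambda)$, is a polynomial in the equations of $\Lambda$
with coefficients in $\theta_m$.
\item Tuples of sections coming from $\G$ determine the quotient $\F|_\Lambda$.
Tuples with one arbitrary entry determine the restriction of that entry, by
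Cramer's rule. Together these data determine the husk.
\item The resulting monomorphism to a product of Grassmannians is proper, so it is
a closed immersion.
\end{enumerate}

\subsubsection{Known results}\label{known}
In characteristic zero, projective moduli spaces of pairs were constructed by GIT
by Le Potier \cite{LeP}, Wandel \cite{Wandel} and Lin \cite{Lin}. For a large
stability parameter they parametrize quotient husks; see \cite{PT,LWX}. Pairs with
a two-dimensional, possibly impure, sheaf are treated over $\mathbb{C}$ in
\cite{BKP}. The projectivity of H{\o}nsen's space over $\mathbb{C}$ can be deduced
from these works and his properness theorem, and we do not claim that case as
new. To our knowledge, what is new here is projectivity over an arbitrary
Noetherian base and for all $k$, together with the explicit embedding. The proof
uses neither those works nor the existence theorems of \cite{Honsen,Kollar}.

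Several ingredients are classical. The determinant of a Koszul complex, as a
function of linear forms, goes back to Cayley; see \cite{KM,GKZ}. Restricting to
linear sections to produce sections of determinant bundles is the method of Le
Potier and Li, and recording a sheaf by exterior products of sections is that of
Gieseker; see \cite{HL}. Related ampleness statements for modifications of a fixed
pure sheaf appear in \cite{HHJ}. Our regularity bound follows Mumford
\cite{Mumford} and Kleiman, and our construction of limits follows Koll\'ar
\cite{Kollar}.

\subsection{Outline of the paper}
Section \ref{secbound} studies linear sections of husks and proves the uniform
regularity bound. Section \ref{sechusk} constructs the moduli space and its
embedding. Section \ref{seccm} treats algebra structures and Cohen--Macaulay
curves.

Test schemes are locally Noetherian. The dimension of a point is the dimension of
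its closure. We write $\Gr(W,e)$ for the Grassmannian of rank $e$ quotients of $W$.

\section{A uniform boundedness result for husks}\label{secbound}

\subsection{Preliminaries}

Fix $n,a,b$ and $k\geq0$, and put
\[
c=k+1,\qquad \E=\Oo_{\PP^n_\ZZ}(-a)^{\oplus b}.
\]
Fix a numerical polynomial $P$ with $c\leq\deg P\leq n$. Define $P_0=P$ and
$P_i(t)=P_{i-1}(t)-P_{i-1}(t-1)$.

\begin{definition}
Let $\G$ be a coherent sheaf on $\PP^n_S$ and $T$ an $S$-scheme. A \emph{$k$-husk
of $\G$ over $T$} is a $T$-flat coherent sheaf $\F$ on $\PP^n_T$ with a morphism
$q:\G_T\to\F$ such that, for every $t\in T$,
\begin{enumerate}
\item every associated point of $\F_t$ has dimension $>k$;
\item $\coker q_t$ has dimension $\leq k$.
\end{enumerate}
Isomorphisms of husks are required to commute with $q$. We write
$\mathbf{Husk}^P_k(\G)$ for the functor of isomorphism classes of $k$-husks whose
fibers have Hilbert polynomial $P$.
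\end{definition}

Until Theorem \ref{main}, \emph{husk} means a $k$-husk of $\E$ with Hilbert
polynomial $P$. We assume that one exists over some field, since otherwise there
is nothing to prove. We use the following standard facts.

\begin{enumerate}
\item[(F1)] There is an integer $m_1\geq a$, depending only on $n,a,b,P_c$, such
that over any field every quotient of $\E$ with Hilbert polynomial $P_c$ is
$m_1$-regular and has $m_1$-regular kernel. For $m\geq m_1$, a flat family
$\E_T\to\overline\F$ of such quotients gives a locally free quotient
$H^0(\E(m))\otimes\Oo_T\to p_*\overline\F(m)$, and is determined by it
\cite[Lecture 14]{Mumford}, \cite{Nitsure}.
\item[(F2)] Let $\mathscr{A},\F$ be coherent on $\PP^n_T$, with $\F$ flat over $T$.
Then $T'\mapsto\mathrm{Hom}(\mathscr{A}_{T'},\F_{T'})$ is represented by a scheme
affine and of finite type over $T$. In particular, the vanishing of a given
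morphism $\mathscr{A}\to\F$ is represented by a closed subscheme of $T$
\cite[III, 7.7.8]{EGA}.
\item[(F3)] If $\F$ is flat over $T$, each associated point of $\F$ is an
associated point of a fiber \cite[IV, 3.3.1]{EGA}. So a morphism to $\F$ is zero if
it is zero on an open set containing the associated points of all the fibers.
\item[(F4)] Let $Y$ be a regular Noetherian scheme, $Z\subset Y$ a closed subset,
$j:Y\setminus Z\to Y$ the inclusion, and $\mathscr{A}$ a coherent sheaf on
$Y\setminus Z$. If $Z\cap\overline{\{x\}}$ has codimension $\geq2$ in
$\overline{\{x\}}$ for every associated point $x$ of $\mathscr{A}$, then
$j_*\mathscr{A}$ is coherent \cite[IV, \S5.11]{EGA}.
\end{enumerate}

\subsection{Linear sections}

Let $A\simeq\mathbf{A}^{c(n+1)}_\ZZ$ be the space of tuples $l=(l_1,\dots,l_c)$ of
linear forms. Let $\Lambda_i$ be the zero scheme of $l_1,\dots,l_i$, and put
$\F_i=\F|_{\Lambda_i}$, with $\F_0=\F$. We call $l$ \emph{$\F$-regular} if it is an
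$\F_x$-regular sequence at every $x\in\Lambda_c\cap\Supp\F$. Equivalently, the
Koszul complex of $l$ on $\F$ is a resolution of $\F_c$.

\begin{lemma}\label{sections}
Let $K$ be an algebraically closed field and $\F$ a coherent sheaf on $\PP^n_K$
all of whose associated points have dimension $>k$.
\begin{enumerate}
\item The tuples that are not $\F$-regular lie in a closed subset of $A_K$ of
codimension $\geq2$.
\item For general $l$ and $1\leq i\leq c$, the form $l_i$ is a nonzerodivisor on
$\F_{i-1}$, and every associated point of $\F_i$ has dimension $>k-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z_j=\Supp\mathscr{E}xt^{n-j}(\F,\Oo)$, so that $\dim Z_j\leq j$. By the
Auslander--Buchsbaum formula,
\begin{equation}\label{depth}
\depth\F_x=\min\{j: x\in Z_j\}-\dim x\qquad(x\in\Supp\F).
\end{equation}
A point of $Z_j$ of dimension $j$ has depth zero, so it is associated. Hence
\begin{equation}\label{small}
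\dim Z_j\leq j-1\qquad\text{for } j\leq k.
\end{equation}
Recall that $l_1,\dots,l_i$ is regular on $\F$ along $\Lambda_i$ if and only if
$\depth\F_x\geq i$ for all $x\in\Lambda_i\cap\Supp\F$.

(1) If $l$ is not regular, then by \eqref{depth} there are $j$ and
$x\in\Lambda_c\cap Z_j$ with $\dim x\geq j-c+1$. For an irreducible closed
$Y\subset\PP^n_K$, the incidence variety
$J_Y=\{(y,l): y\in Y\cap\Lambda_c\}$ is a vector bundle over $Y$ of dimension
$\dim A_K-c+\dim Y$.

If $j\leq k$, then $\dim Z_j\leq c-2$ by \eqref{small}. So the tuples with
$\Lambda_c\cap Z_j\neq\emptyset$ have codimension $\geq2$.

If $j\geq c$, fix a linear space $\Pi$ of codimension $j-c$ with
$\dim(Z_j\cap\Pi)\leq c$. Our tuple $l$ satisfies $\dim(Y\cap\Lambda_c)\geq1$ for
some component $Y$ of $Z_j\cap\Pi$. Suppose that the closed set of tuples with this
property had codimension $\leq1$. Its preimage in $J_Y$ would have dimension
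$\geq\dim A_K$. Then the preimage would be all of $J_Y$, and $\dim Y=c$. This is
impossible, since a general $\Lambda_c$ meets such a $Y$ in a nonempty finite set.

(2) For general $l$ we have $\dim(Z_j\cap\Lambda_i)\leq\dim Z_j-i$ for all $i,j$.
Let $x\in\Lambda_i\cap\Supp\F$, and let $j$ be minimal with $x\in Z_j$. Then
$\dim x\leq\dim Z_j-i\leq j-i$, so $\depth\F_x\geq i$. This gives the first
assertion. If $x$ is associated to $\F_i$, then $\depth\F_x=i$, so $\dim x=j-i$ and
$\dim Z_j=j$. By \eqref{small}, $j>k$.
\end{proof}

\begin{lemma}\label{growth}
Let $K$ be algebraically closed and $\F$ a coherent sheaf on $\PP^n_K$ with no
associated point of dimension zero. If $h^0(\F(j))\neq0$, then
$h^0(\F(j+1))>h^0(\F(j))$.
\end{lemma}

\begin{proof}
The linear forms vanishing at a given associated point form a subspace of
codimension $\geq2$. So there are linear forms $u,v$ such that $su+tv$ is injective
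on $\F$ for all $(s,t)\neq(0,0)$. If the two dimensions were equal, the determinant
of $su+tv:H^0(\F(j))\to H^0(\F(j+1))$ would be a binary form of positive degree
with no zero.
\end{proof}

\subsection{Uniform boundedness}

\begin{theorem}\label{bound}
There is an integer $m_0\geq m_1$, depending only on $n,a,b,k,P$, with the
following property. For every husk $(\F,q)$ over a field and every $m\geq m_0$, the
sheaf $\F(m)$ is globally generated, and $H^s(\F(j))=0$ for $s>0$ and $j\geq m-c$.
If $k=0$, one can take $m_0=m_1$.
\end{theorem}

\begin{proof}
We may assume that the field is algebraically closed. Choose $l$ as in Lemma
\ref{sections}(2), with $\Lambda_c$ disjoint from $\Supp\coker q$. Then $\F_i$ has
Hilbert polynomial $P_i$, and $\F_c$ is a quotient of $\E$. For $0\leq i<c$ there
are exact sequences
\begin{equation}\label{seq}
0\to\F_i(j-1)\to\F_i(j)\to\F_{i+1}(j)\to0.
\end{equation}
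Suppose that $\F_{i+1}$ is $\mu$-regular. Then \eqref{seq} and Serre vanishing give
\begin{equation}\label{higher}
H^s(\F_i(j))=0\qquad\text{for } s\geq2,\ j\geq\mu-s.
\end{equation}
Moreover:
\begin{itemize}
\item[$(*)$] if $H^0(\F_i(j))\to H^0(\F_{i+1}(j))$ is surjective for some
$j\geq\mu$, then $\F_i$ is $j$-regular.
\end{itemize}
Indeed, by $\mu$-regularity the map stays surjective in all higher degrees. So
$H^1(\F_i(j-1))$ injects into $H^1(\F_i(j'))$ for all $j'\geq j$, and vanishes.

By descending induction on $i<c$, we find an integer $\mu_i$ and a function
$B_i:\ZZ\to\mathbb{N}$ vanishing for $j\ll0$, depending only on $n,a,b,k,P$, such
that $\F_i$ is $\mu_i$-regular and $h^0(\F_i(j))\leq B_i(j)$ for all $j$. Lemma
\ref{growth} applies to each of these sheaves, by Lemma \ref{sections}(2).

Let $i=c-1$. By (F1), $\F_c$ is $m_1$-regular and
$H^0(\E(m_1))\to H^0(\F_c(m_1))$ is surjective. This map factors through
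$H^0(\F_{c-1}(m_1))$, so by $(*)$ we can take $\mu_{c-1}=m_1$. Thus
$h^0(\F_{c-1}(j))=P_{c-1}(j)$ for $j\geq m_1$. For $j<m_1$, Lemma \ref{growth}
gives
\[
h^0(\F_{c-1}(j))\leq\max\{0,\,P_{c-1}(m_1)-(m_1-j)\}.
\]
These formulas define $B_{c-1}$.

Let $i<c-1$ and $\mu=\mu_{i+1}$. Since $h^0(\F_i(j))=0$ for $j\ll0$, by
\eqref{seq} we can take $B_i(j)=\sum_{j'\leq j}B_{i+1}(j')$. By \eqref{higher},
\[
h^1(\F_i(\mu))\leq B_i(\mu)-P_i(\mu).
\]
For $j>\mu$ the map $H^1(\F_i(j-1))\to H^1(\F_i(j))$ is surjective, and if it is
bijective then $(*)$ applies. So we can take $\mu_i=\mu+1+B_i(\mu)-P_i(\mu)$.

Finally, put $m_0=\mu_0+c-1$. For $k=0$ this equals $m_1$.
\end{proof}

\section{The moduli space of husks}\label{sechusk}

Fix $m\geq m_0$, and put $V=H^0(\PP^n_\ZZ,\E(m))$ and $\rho=P_c(m)$. By (F1),
$\rho\geq1$. For a husk $(\F,q)$ over $T$ and $j\geq m-c$, Theorem \ref{bound} shows
that
\[
H_j=p_*\F(j)
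\]
is locally free of rank $P(j)$ and commutes with base change. It also shows that
$p^*H_m(-m)\to\F$ is surjective. We write $q$ also for the induced map
$V\otimes\Oo_T\to H_m$. This map determines $q:\E_T\to\F$, because $m\geq a$.

\subsection{The parameter space}

\begin{proposition}\label{algspace}
The functor $\mathbf{Husk}^P_k(\E)$ is represented by an algebraic space $M$ of
finite type over $\ZZ$.
\end{proposition}

\begin{proof}
An automorphism of a husk is the identity off $\Supp\coker q$. By (F3) it is the
identity.

Consider the Quot scheme of quotients $\Oo(-m)^{\oplus P(m)}\to\F$ with Hilbert
polynomial $P$. Let $Q$ be the locus where $\F(m)$ has no higher cohomology, the
given sections form a basis of $H^0(\F(m))$, and the associated points of $\F$ have
dimension $>k$. It is open; for the last condition see \cite[IV, 12.2.1]{EGA}. By
(F2), the morphisms $q:\E\to\F$ form a scheme of finite type over $Q$. Let $R$ be
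its open subscheme where $\dim\coker q\leq k$.

By Theorem \ref{bound}, $R$ represents husks together with a basis of $H_m$. The
group $\mathrm{GL}_{P(m)}$ acts freely on $R$, since husks have no nontrivial
automorphisms. By Artin's theorem on flat equivalence relations \cite{Artin}, the
quotient sheaf $M$ is an algebraic space of finite type, and $R\to M$ is a torsor.
Such torsors are Zariski locally trivial, so $M$ represents the functor.
\end{proof}

\subsection{Determinants on linear sections}

Let $(\F,q)$ be a husk over $T$. On $T\times A$, the universal tuple $l$ defines a
Koszul complex of vector bundles
\[
C_\bullet:\quad 0\to C_c\to\dots\to C_1\to C_0=H_m\to0,\qquad
C_i=H_{m-i}\otimes\textstyle\bigwedge^i\ZZ^c.
\]
Here and below we omit pullbacks from $T$. The determinant of $C_\bullet$ is
$\theta=\theta_m$, and its Euler characteristic is $\rho$.

Let $U\subset T\times A$ be the open set over which the fibers of $C_\bullet$ are
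exact in positive degrees. On $U$, the complex is a resolution of the vector bundle
$N=\coker(C_1\to C_0)$, which has rank $\rho$. This gives an isomorphism
$\det N\simeq\theta$ compatible with base change \cite{KM}.

Let $W\subset T\times A$ be the set of pairs $(t,l)$ such that $l$ is
$\F_t$-regular and $\Lambda_c$ does not meet $\Supp\coker q_t$. By
\cite[IV, 11.3.8]{EGA} and the properness of $\PP^n$, the set $W$ is open, and the
sheaf $\overline\F=\F/(l_1,\dots,l_c)\F$ on $\PP^n_W$ is flat over $W$. It is a
family of quotients of $\E$ with Hilbert polynomial $P_c$. By Lemma \ref{sections},
$W$ surjects onto $T$.

If $l$ is $\F_t$-regular, its Koszul complex resolves $\F_t(m)|_{\Lambda_c}$ by
sheaves with no higher cohomology. So $(t,l)\in U$, and the fiber of $N$ there is
$H^0(\F_t(m)|_{\Lambda_c})$. Hence $W\subset U$ and $N|_W=p_*\overline\F(m)$. By
(F1), the map $V\otimes\Oo_W\to N|_W$ is surjective.

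Put $e=\sum_{i}(-1)^{i-1}i\binom ciP(m-i)$, and let $\Gamma$ be the free
$\ZZ$-module of homogeneous polynomials of degree $e$ on $A$.

\begin{proposition}\label{det}
There is a unique morphism
\[
D:\textstyle\bigwedge^\rho H_m\longrightarrow\theta\otimes_\ZZ\Gamma
\]
on $T$ which induces on $U$ the natural map
$\bigwedge^\rho H_m\to\det N\simeq\theta$. It commutes with base change.
\end{proposition}

\begin{proof}
By Lemma \ref{sections}(1), the complement of $U$ has codimension $\geq2$ in every
fiber of the smooth morphism $T\times A\to T$. So $\Oo_{T\times A}$ has depth
$\geq2$ along this complement, and morphisms between vector bundles on $T\times A$
extend uniquely from $U$. This gives a morphism from $\bigwedge^\rho H_m$ to
$\theta\otimes_\ZZ\Oo(A)$. By uniqueness it commutes with base change.

It remains to check homogeneity. Let $z$ be an invertible variable. Multiplication
by $z^i$ on $C_i$ is an isomorphism from the complex for $zl$ to the complex for
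$l$. It is the identity on $C_0$, and it acts on $\theta$ by $z^{-e}$. Hence
$D(zl)=z^eD(l)$.
\end{proof}

The next lemma says that no information is lost by restricting to linear sections.

\begin{lemma}\label{detect}
Let $W'\subset W$ be an open subset that surjects onto $T$, and let
$u:\mathscr{A}\to\F$ be a morphism of coherent sheaves on $\PP^n_T$. If the induced
morphism $\mathscr{A}_{W'}\to\overline\F|_{\PP^n_{W'}}$ is zero, then $u=0$.
\end{lemma}

\begin{proof}
The incidence scheme $J=\{(x,l):x\in\Lambda_c\}\subset\PP^n_T\times A$ is a vector
bundle over $\PP^n_T$. Let $J'\subset J$ be the preimage of $W'$. Then
$J'\to\PP^n_T$ is smooth, and by hypothesis the pullback of $u$ to $J'$ is zero. By
faithful flatness, $u$ vanishes on the open image of $J'$.

Let $x$ be an associated point of a fiber $\F_t$, with closure $Y$ in that fiber.
Since $\dim Y\geq c$, the irreducible scheme $J|_Y$ surjects onto $A_{\kappa(t)}$.
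So its generic point lies in $J'$, and this point maps to $x$. Now apply (F3).
\end{proof}

\subsection{The projective embedding and the polarization}

Define morphisms
\begin{align*}
\alpha&:\textstyle\bigwedge^\rho V\otimes\Gamma^\vee\otimes\Oo_T\to\theta,
& v\otimes\gamma&\mapsto\langle\gamma,D(qv)\rangle,\\
\beta&:\textstyle\bigwedge^{\rho-1}V\otimes\Gamma^\vee\otimes\Oo_T\to
H_m^\vee\otimes\theta,
& v\otimes\gamma&\mapsto\big(s\mapsto\langle\gamma,D(s\wedge qv)\rangle\big).
\end{align*}

\begin{lemma}\label{surj}
The morphisms $\alpha$ and $\beta$ are surjective.
\end{lemma}

\begin{proof}
We may assume that $T$ is the spectrum of an algebraically closed field. At a point
of $W$, the fiber of $N$ has a basis coming from $V$. So $\alpha\neq0$.

Let $0\neq s\in H_m$. By Lemma \ref{detect}, $s$ gives a nonzero section of $N|_W$.
As $W$ is reduced, this section is nonzero at some closed point. There it can be
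completed to a basis of the fiber by $\rho-1$ elements of $V$. So
$D(s\wedge qv)\neq0$ for some $v$, and the dual of $\beta$ is injective.
\end{proof}

We therefore obtain a morphism
\[
\Phi:M\longrightarrow\mathbf{G}:=
\Gr\big(\textstyle\bigwedge^\rho V\otimes\Gamma^\vee,1\big)\times
\Gr\big(\textstyle\bigwedge^{\rho-1}V\otimes\Gamma^\vee,P(m)\big).
\]
If $\Oo(1,1)$ is the product of the two Pl\"ucker line bundles, then
\begin{equation}\label{pol}
\Phi^*\Oo(1,1)=\theta\otimes\det(H_m^\vee\otimes\theta)
=\theta_m^{\otimes(P(m)+1)}\otimes\lambda_m^{-1}.
\end{equation}

\begin{proposition}\label{mono}
The morphism $\Phi$ is a monomorphism.
\end{proposition}

\begin{proof}
Since $M$ and $\mathbf{G}$ are of finite type over $\ZZ$, it suffices to test this on
Noetherian schemes $T$. Let $(\F,q)$ and $(\F',q')$ be husks over $T$ with the same
image. We mark with a prime the objects attached to the second one. There are
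isomorphisms $\tau:\theta\to\theta'$ and $\psi:H_m\to H'_m$ such that
\begin{align}
\tau D(qv)&=D'(q'v)&&\text{for } v\in\textstyle\bigwedge^\rho V,\label{one}\\
\tau D(s\wedge qv)&=D'(\psi s\wedge q'v)&&\text{for } s\in H_m,\
v\in\textstyle\bigwedge^{\rho-1}V.\label{two}
\end{align}
Take $s=qv_0$ in \eqref{two}, with $v_0\in V$, and compare with \eqref{one}. Since
$\beta'$ is surjective, we get $\psi q=q'$ on $V$.

Let $W_0$ be the intersection of the open sets $W$ of the two husks. It surjects
onto $T$, because the fibers of $T\times A$ are irreducible. Over $W_0$, equation
\eqref{one} says that the quotients $N$ and $N'$ of $V\otimes\Oo_{W_0}$ have the same
Pl\"ucker coordinates. So they are the same quotient, and $\tau$ becomes the
identity of $\det N$. By (F1), $\overline\F=\overline\F{}'$ as quotients of
$\E_{W_0}$.

Let $\bar s$ denote the image in $N$ of a section $s$. By \eqref{two}, the exterior
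product of $\bar s-\overline{\psi s}$ with every section of $\bigwedge^{\rho-1}N$ is
zero. As $N$ is locally free of rank $\rho$, this gives $\bar s=\overline{\psi s}$.
In other words, the two morphisms
\[
p^*H_m(-m)\to\F\to\overline\F,\qquad
p^*H_m(-m)\xrightarrow{\ \psi\ }p^*H'_m(-m)\to\F'\to\overline\F{}'
\]
agree on $\PP^n_{W_0}$.

Let $\mathscr{K}$ be the kernel of $p^*H_m(-m)\to\F$ on $\PP^n_T$. The morphism
$\mathscr{K}\to\F'$ induced by $\psi$ becomes zero in $\overline\F{}'$ over $W_0$.
By Lemma \ref{detect} it is zero. So $\psi$ descends to a morphism $\F\to\F'$. By
symmetry, $\psi^{-1}$ descends to its inverse. Since $\psi q=q'$, this is an
isomorphism of husks.
\end{proof}

\subsection{Construction of the projective moduli space}

\begin{proposition}\label{proper}
Let $O$ be a discrete valuation ring with fraction field $K$. Every husk
$(\F_K,q_K)$ over $K$ extends to a husk over $O$.
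\end{proposition}

\begin{proof}
Let $\varpi$ be a uniformizer and $\kappa$ the residue field. Let $\I$ be the image
of $\E_O$ in the direct image of $\F_K$ on $\PP^n_O$. It is coherent and $O$-flat.
Let $B\subset\PP^n_O$ be the closure of $\Supp\coker q_K$. Let $Z\subset\PP^n_\kappa$
be the union of $B_\kappa$ and the closures of those associated points of
$\I_\kappa$ that have dimension $\leq k$. Then $\dim Z\leq k$.

The open set $\Omega=\PP^n_O\setminus Z$ is covered by $\PP^n_K$ and
$\Omega\setminus B$. The sheaves $\F_K$ and $\I$ agree on the overlap. They glue to
an $O$-flat coherent sheaf $\F_\Omega$ with a morphism $\E_\Omega\to\F_\Omega$. Let
$j:\Omega\to\PP^n_O$ be the inclusion, and put
\[
\F=j_*\F_\Omega .
\]

The associated points of $\F_\Omega$ are those of $\F_K$. Let $Y\subset\PP^n_O$ be
the closure of one of them. Its special fiber is pure of dimension $\geq k+1$, so
$Z\cap Y$ has codimension $\geq2$ in $Y$. By (F4), $\F$ is coherent. It has no
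$\varpi$-torsion, so it is flat. By adjunction we obtain $q:\E_O\to\F$ extending
$q_K$, and $\coker q_\kappa$ is supported in $Z$.

Since $j_*$ is left exact, $\F/\varpi\F$ is a subsheaf of
$j_*(\F_\Omega/\varpi\F_\Omega)=j_*(\I_\kappa|_\Omega)$. So its associated points
are associated points of $\I_\kappa$ lying outside $Z$. These have dimension $>k$.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a Noetherian scheme and $\G$ a coherent quotient of $\E_S$. For every
$m\geq m_0$, the functor $\mathbf{Husk}^P_k(\G)$ is represented by a closed
subscheme of $\mathbf{G}_S$. In particular it is projective over $S$, and
$\theta_m^{\otimes(P(m)+1)}\otimes\lambda_m^{-1}$ is very ample over $S$.
\end{theorem}

\begin{proof}
By Propositions \ref{algspace} and \ref{mono}, $\Phi$ is a monomorphism of finite
type, hence separated and quasi-finite. An algebraic space that is separated and
quasi-finite over a scheme is a scheme \cite[II.6.16]{Knutson}. So $M$ is a
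separated scheme of finite type over $\ZZ$. By Proposition \ref{proper} it is
proper. Thus $\Phi$ is a proper monomorphism, that is, a closed immersion
\cite[IV, 8.11.5]{EGA}.

A $k$-husk of $\G$ is a $k$-husk of $\E_S$ such that $q$ vanishes on
$\ker(\E_S\to\G)$. By (F2) this defines a closed subscheme of $M_S$. The last
assertion follows from \eqref{pol}.
\end{proof}

If $\G$ is an $\Oo_X$-module for a closed subscheme $X\subset\PP^n_S$, then by (F3)
so is every husk of $\G$. Hence the theorem covers husks on projective $S$-schemes.
For $k=\deg P-1$ these are Koll\'ar's quotient husks. Any coherent sheaf on
$\PP^n_S$ is a quotient of some $\E_S$ locally on $S$, so the relative very
ampleness holds for all coherent $\G$ once $m$ is large.

\begin{remark}\label{examples}
Take $n=1$ and $k=0$.
\begin{enumerate}
\item Let $\E=\Oo$ and $P(t)=t+\chi$ with $\chi\geq2$. Then $M=\PP^{\chi-1}$, with
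universal sheaf $\Oo(\chi-1)\boxtimes\Oo(1)$. So $\lambda_j=\Oo(P(j))$ and
$\theta_m=\Oo(1)$. The bundle $\theta_m^{\otimes N}\otimes\lambda_m^{-1}$ is ample
exactly when $N\geq P(m)+1$. Thus the exponent in Theorem \ref{main} is optimal.
\item Let $\E=\Oo^{\oplus2}$, and fix a rational point $x\in\PP^1$ over a field. The
sheaves $\E\subset\F\subset\E(x)$ with $\F/\E$ of length one form a projective line
in $M$. On it $\F/\E$ is the tautological subbundle, so $\lambda_m$ has degree $-1$
for all $m\geq0$. Thus Grothendieck's line bundle $\lambda_m$ need not be nef, however
large $m$ is.
\end{enumerate}
\end{remark}

\section{The moduli space of Cohen--Macaulay curves}\label{seccm}

\subsection{Algebra structures on husks}

Let $X\subset\PP^n_S$ be a closed subscheme. Let $\mathbf{CM}^P_k(X/S)(T)$ be the set
of isomorphism classes of finite morphisms $\varphi:C\to X_T$ such that $C$ is flat
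over $T$ and, for every $t\in T$:
\begin{enumerate}
\item $\chi(C_t,\varphi_t^*\Oo(j))=P(j)$ for all $j$;
\item every associated point of $C_t$ has dimension $>k$;
\item $\varphi_t$ is a closed immersion over the complement of a closed subset of
$X_t$ of dimension $\leq k$.
\end{enumerate}
These conditions say exactly that $\Oo_{X_T}\to\varphi_*\Oo_C$ is a $k$-husk with
Hilbert polynomial $P$.

\begin{theorem}\label{algebra}
The forgetful morphism $\mathbf{CM}^P_k(X/S)\to\mathbf{Husk}^P_k(\Oo_X)$ is a closed
immersion. So $\mathbf{CM}^P_k(X/S)$ is represented by a projective $S$-scheme, on
which the line bundle of Theorem \ref{main} is very ample over $S$.
\end{theorem}

\begin{proof}
Let $(\F,q)$ be a $k$-husk of $\Oo_X$ over $T$. Consider the morphisms
$\mu:\F\otimes\F\to\F$ such that $\mu(q(1)\otimes s)=s$ for all $s$. Off
$\Supp\coker q$ the sheaf $\F$ is a quotient of $\Oo_{X_T}$, and there the only such
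$\mu$ is the quotient multiplication. By (F3), there is at most one such $\mu$
globally, and it is commutative and associative.

Giving $\mu$ is therefore the same as giving a point of $\mathbf{CM}^P_k(X/S)(T)$
over $(\F,q)$, namely $C=\Spec_{X_T}\F$. By (F2), the forgetful morphism is
represented by an affine morphism of finite type. By uniqueness of $\mu$, it is a
monomorphism.

It remains to verify the valuative criterion. Take a husk over a discrete valuation
ring whose generic fiber has a multiplication. Since the space of husks is
separated, this husk is the extension constructed in Proposition \ref{proper}, with
$\E=\Oo_{\PP^n}$. In that construction $\I$ is a subalgebra of the direct image of
$\F_K$. So $\F_\Omega$ is a sheaf of algebras, and so is $\F=j_*\F_\Omega$. The
forgetful morphism is thus a proper monomorphism.
\end{proof}

\subsection{The case of curves}

Let $P(t)=rt+\chi$ with $r\geq1$, and let $k=0$. Condition (2) says that $C_t$ is a
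Cohen--Macaulay curve. Condition (3) says that $\varphi_t$ is an isomorphism onto its
image away from finitely many points. So $\mathbf{CM}^P_0(\PP^n/\ZZ)$ is H{\o}nsen's
functor.

\begin{corollary}\label{curves}
For every Noetherian scheme $S$ and every closed subscheme $X\subset\PP^n_S$, the
functor $\mathbf{CM}^{rt+\chi}_0(X/S)$ is represented by a projective $S$-scheme. For
every $m\geq r$, the line bundle
\[
\lambda_m^{\otimes(rm+\chi)}\otimes\lambda_{m-1}^{\otimes(-rm-\chi-1)}
\]
is very ample over $S$. The same holds for the functor
$\mathbf{Husk}^{rt+\chi}_0(\Oo_X)$ of Pandharipande--Thomas pairs.
\end{corollary}

\begin{proof}
Here $\E=\Oo$, $c=1$ and $P_1=r$. The ideal sheaf of a subscheme of length $r$ is
$r$-regular \cite{Gotzmann}. So we can take $m_1=r$, and then $m_0=r$ by Theorem
\ref{bound}. Now apply Theorems \ref{main} and \ref{algebra}, with
$\theta_m=\lambda_m\otimes\lambda_{m-1}^{-1}$.
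\end{proof}

\end{document}
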